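\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{dsfont}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\setlist[enumerate,1]{label = \arabic*)}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}

\newcommand{\1}{\mathds{1}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Span}{span}

\title{Highest Weights for General Linear Supergroups in Characteristic 2}
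\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained classification of the irreducible representations of $\GL(m\1+nP)$ in the category $\Ver_4^+$. According to a theorem of Hu, their highest weights are all tuples $(\lambda_1,\dots,\lambda_m\,|\,L_1,\dots,L_n)$ in which the integers $\lambda_i$ and the degrees of the irreducible $\GL(P)$-representations $L_i$ are non-increasing. We reprove this for $n\le 1$ and show that it is false for $n\ge 2$. The correct condition on the $L_i$, which we establish for all $m$ and $n$, is that each $L_i\otimes L_{i+1}^*$ be a polynomial representation. We also list the pairs which satisfy this condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In every characteristic, the irreducible representations of $\GL(n)$ are determined by their highest weights, and the weights which occur are the sequences $\lambda_1\ge\dots\ge\lambda_n$ (\cite{Ja}). The same question makes sense for $\GL(X)$ when $X$ is an object of a symmetric tensor category. It was studied for the Verlinde category $\Ver_p$ by Venkatesh \cite{V2}, and for $\Ver_4^+$, a characteristic $2$ version of supervector spaces (\cite{V1}), by Hu \cite{Hu}.

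The objects of $\Ver_4^+$ are the sums $m\1+nP$, where $P$ is the projective cover of $\1$. A highest weight for $\GL(m\1+nP)$ consists of integers $\lambda_1,\dots,\lambda_m$ and irreducible $\GL(P)$-representations $L_1,\dots,L_n$. Hu found the irreducible representations of $\GL(P)$; in degree $0$ they are $\1$ and a nontrivial character $\xi$. The main theorem of \cite{Hu} (Theorem 4.6 there, restated in \cite{CH}, Subsection 2.3) says that the highest weights which occur are exactly those with
\begin{equation}\label{eq:claim}
\lambda_1\ge\dots\ge\lambda_m,\qquad \deg L_1\ge\dots\ge\deg L_n.
\end{equation}

\emph{This statement is false for $n\ge2$, so we cannot prove it as written.} For example, suppose that an irreducible $\GL(2P)$-representation $L$ has highest weight $(\1,\xi)$. The scalars act trivially on $L$, so the weights of the torus $\diag(t_1,t_2)$ on $L$ have the form $(j,-j)$ with $j\le0$. The element $s\in\GL(2P)(k)$ which exchanges the two copies of $P$ sends the weight $(j,-j)$ to $(-j,j)$, so only $j=0$ occurs. Hence $L$ equals its highest weight space, and is a character with value $1$ at $\diag(g,1)$ and value $\xi(g)$ at $\diag(1,g)$. This is impossible, because $s$ conjugates one of these elements into the other.

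We prove the corrected theorem for all $m$ and $n$: the second condition in \eqref{eq:claim} has to be replaced by
\begin{equation}\label{eq:true}
L_i\otimes L_{i+1}^*\ \text{ is a polynomial representation of $\GL(P)$ for } 1\le i<n.
\end{equation}
With $\1$ in place of $P$, this is the usual dominance condition. For $P$ it forces $\deg L_i\ge\deg L_{i+1}$, and it holds automatically when the degrees differ by at least $3$, but it is a real restriction when they differ by $0$, $1$ or $2$. We recover the remaining parts of Hu's classification in full: the list for $\GL(P)$, the case $n\le1$, and the reduction of $\GL(m\1+nP)$ to $\GL(m)$ and $\GL(nP)$. Conditions beyond dominance are familiar for supergroups; see \cite{BK} for $Q(n)$, and \cite{Po} for $\GL(M|N)$ with a mixed Borel subgroup.

The proof is elementary. A tuple is a highest weight exactly when its matrix coefficients, regarded as functions on the big cell, have no poles on the group. The possible poles are governed by the matrices $\left(\begin{smallmatrix}y&1\\1&0\end{smallmatrix}\right)$. Gaussian elimination turns such a matrix into $\diag(y,-y^{-1})$, and this is where \eqref{eq:true} comes from. For $\GL(P)$, we embed every irreducible representation in an explicit two-dimensional space of functions. We do not need the distribution algebras, PBW factorization, Verma modules or tensor product decompositions used in \cite{Hu}.

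Extending a function from the big cell one simple root at a time is the classical way to construct the simple modules of a reductive group (\cite{Ja}, II.2.6). Proposition \ref{prop:hw} is a version of the highest weight theory in \cite{Hu}, Subsection 2.4. The representations $T_r,\chi,\xi$ and the factorization of $\GL(P)$ used below also come from \cite{Hu}, and our two-dimensional spaces play the role of the Kac modules of $\GL(1|1)$. We prove all that we use about these. To our knowledge, the counterexample and the criterion \eqref{eq:true} are new.

Section 2 translates representations in $\Ver_4^+$ into ordinary comodules. Section 3 describes the general linear groups and their highest weights. In Section 4, we prove the criterion \eqref{eq:true}, classify the irreducible representations of $\GL(P)$, and make the criterion explicit.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $2$.

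\subsection{The category $\Ver_4^+$}

An object of $\Ver_4^+$ is a finite-dimensional vector space with an operator $d:x\mapsto x'$ of square zero. The operator $d$ acts on tensor products by the Leibniz rule, and the braiding is $v\otimes w\mapsto w\otimes v+w'\otimes v'$. The indecomposable objects are $\1=k$ and $P=\Span(x,x')$.

By an \emph{algebra} we mean a commutative algebra in the ind-completion. This is an associative $k$-algebra $A$ with a derivation $d$ of square zero such that
\begin{equation}\label{eq:comm}
xy+yx=x'y'.
\end{equation}
It follows that $\ker d$ is central, that $(x')^2=0$, and that $(x^2)'=0$. Let $J\subset A$ be the ideal generated by all $x'$. Then $A/J$ is commutative, and every finite subset of $J$ generates a nilpotent ideal. So a square matrix over $A$ is invertible iff its determinant over $A/J$ is a unit.

If $S$ is an affine scheme in $\Ver_4^+$, Yoneda's lemma identifies $\cO(S)$ with the maps $S(A)\to A$ which are natural in $A$. We therefore treat elements of $\cO(S)$ as functions, and check identities between them on points. The auxiliary variables $t$ and $\epsilon$ below are killed by $d$.

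\subsection{Representations as comodules}

Let $X$ be an object with a chosen basis, and let $D$ be the matrix of $d$ on $X$. The ring $\End(X)(A)=\End_A(X\otimes A)$ consists of the matrices $g$ over $A$ with $g'=Dg+gD$, under ordinary matrix multiplication. Its group of units is $\GL(X)(A)$. For $\epsilon^2=0$, put $\phi(\epsilon)=1+\epsilon D$.

Let $G\subset\GL(X)$ be a closed subgroup containing the points $\phi(\epsilon)$. A \emph{representation} of $G$ is an object $V$ with a homomorphism $\rho:G\to\GL(V)$ such that $\rho(\phi(\epsilon))=1+\epsilon d$. The last condition is compatibility with the fundamental group, which is also imposed in \cite{Hu} and \cite{CH}.

The following lemma is an instance of the fact that Majid's transmutation \cite{Ma} does not change the coalgebra.

\begin{lemma}\label{lem:comod}
Forgetting $d$ identifies representations of $G$ with finite-dimensional comodules over $\cO(G)$, regarded as an ordinary coalgebra over $k$.
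\end{lemma}

\begin{proof}
A comodule with a basis is the same as a natural family of homomorphisms $\rho$ from $G(A)$ to invertible matrices over $A$. Define a matrix $D_\rho$ over $k$ by $\rho(\phi(\epsilon))=1+\epsilon D_\rho$. This is the only possible choice of $d$, and comodule maps commute with it. The relation $\phi(\epsilon_1)\phi(\epsilon_2)=\phi(\epsilon_1+\epsilon_2)$ gives $D_\rho^2=0$.

For $g\in G(A)$ we have $\phi(\epsilon)g\phi(\epsilon)=g+\epsilon g'$. The map $x\mapsto x+\epsilon x'$ is a morphism of algebras $A\to A[\epsilon]/(\epsilon^2)$, so $\rho(g+\epsilon g')=\rho(g)+\epsilon\rho(g)'$. Comparing coefficients of $\epsilon$ gives $\rho(g)'=D_\rho\rho(g)+\rho(g)D_\rho$, as required.
\end{proof}

In particular, $\cO(G)$ is a union of representations under right translation.

\subsection{Matrix coefficients}

Let $\cf(V)\subset\cO(G)$ be the span of the entries of the matrix $\rho$ of a representation $V$. It is a subcoalgebra, it is stable under $d$, and its dual is the image of the algebra $\cO(G)^*$ in $\End_k(V)$. We use the following standard consequences of the Burnside and Wedderburn theorems (see \cite{Gr}).
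\begin{enumerate}[label=(C\arabic*)]
\item A nonzero $V$ is irreducible iff $\dim\cf(V)=(\dim V)^2$. Non-isomorphic irreducible representations have coefficient spaces which intersect in $0$.
\item If $V$ is irreducible and $\cf(V)\subset\cf(W)$, then $V$ is a composition factor of $W$. If instead $\cf(W)\subset\cf(V)$, for instance if $W=\cf(V)$ under right translation, then $W$ is a direct sum of copies of $V$.
\end{enumerate}
The space $\cf(V)$ is the image of the coefficient morphism $V^*\otimes V\to\cO(G)$. Up to braiding isomorphisms, the coefficient morphism of a tensor product is the product of those of the factors, and that of a dual is obtained by applying the antipode. Hence
\begin{equation}\label{eq:cf}
\cf(V\otimes W)=\cf(V)\cf(W),\qquad \cf(V^*)=\{g\mapsto f(g^{-1}) : f\in\cf(V)\}.
\end{equation}

\begin{lemma}\label{lem:product}
The irreducible representations of $Z=\GL(X_1)\times\dots\times\GL(X_N)$ are the external tensor products $L_1\boxtimes\dots\boxtimes L_N$ of irreducible representations. The factors are unique up to isomorphism.
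\end{lemma}

\begin{proof}
By \eqref{eq:cf}, $\cf(\boxtimes_i W_i)=\bigotimes_i\cf(W_i)$ inside $\cO(Z)=\bigotimes_i\cO(\GL(X_i))$. So by (C1), $\boxtimes_i L_i$ is irreducible and determines its factors. The coefficient space of any irreducible $V$ lies in $\bigotimes_i\cf(W_i)$ for suitable $W_i$. By (C2), $V$ is a composition factor of $\boxtimes_i W_i$, which is filtered by products of irreducible representations.
\end{proof}

\section{General linear groups}

From now on, $N=m+n$ and $X=X_1\oplus\dots\oplus X_N$, where $X_i=\1$ for $i\le m$ and $X_i=P$ for $i>m$. We set $G=\GL(X)$.

\subsection{Coordinates and the big cell}\label{sec:cell}

Order the basis of $X$ with the $m$ copies of $\1$ first, then the $n$ vectors $x$, then the $n$ vectors $x'$. Solving $g'=Dg+gD$, we find that the points of $\End(X)$ are the matrices
\[
\begin{pmatrix}F&C&C'\\ B'&Q&Q'\\ B&E&Q+E'\end{pmatrix}
\]
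with $F'=0$ and $B,C,Q,E$ arbitrary. Thus $\cO(\End(X))$ is freely generated by the entries $F_{jl}$, which are killed by $d$, and the entries $y$ of $B,C,Q,E$. The ordered monomials in the $F_{jl}$, $y$, $y'$ in which no $y'$ is repeated form a basis. In particular, $\cO(\End(X))$ is a free module over the central polynomial ring $R=k[F_{jl},y^2]$.

Define $\mu_0=1$ and
\[
\mu_i=\det(F_{jl})_{j,l\le i}\quad(1\le i\le m),\qquad \mu_{m+i}=\det(Q_{jl}^2)_{j,l\le i}\quad(1\le i\le n).
\]
Since generic determinants are irreducible, $\mu_1,\dots,\mu_N$ are pairwise non-associate primes of $R$. Modulo $J$, the matrix above has determinant $\det F\cdot(\det Q)^2=\mu_m\mu_N$. Hence $\cO(G)=\cO(\End(X))[\mu_m^{-1},\mu_N^{-1}]$.

Now regard $g\in G(A)$ as an $N\times N$ block matrix with respect to the $X_i$. Its \emph{$i$th corner} is the upper left $i\times i$ block submatrix. By the same computation, this corner is invertible iff $\mu_i(g)$ is a unit. Let $\Omega\subset G$ be the open subscheme where all the $\mu_i$ are invertible. By freeness over $R$, the restriction map $\cO(G)\to\cO(\Omega)$ is injective.

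Let $Z=\prod_i\GL(X_i)$ be the block diagonal subgroup, and let $U^+$ and $U^-$ be the upper and lower block unitriangular subgroups. Gaussian elimination in the ring $\End(X)(A)$ shows that $\Omega=U^-ZU^+$, and that the factorization
\[
g=u^-z(g)u^+,\qquad z(g)=\diag(z_1(g),\dots,z_N(g)),
\]
is unique and natural in $A$. For $f\in\cO(Z)$, define $\tilde f\in\cO(\Omega)$ by $\tilde f(g)=f(z(g))$.

\subsection{Highest weights}

Fix integers $e_1>\dots>e_N$, and let $\tau(t)=\diag(t^{e_1},\dots,t^{e_N})$. This cocharacter is central in $Z$, so its weight spaces in a $G$-representation $V$ are $Z$-representations. Let $\hw(V)$ be the nonzero weight space of largest weight.

\begin{definition}
A representation $W$ of $Z$ is \emph{extendable} if $\tilde f\in\cO(G)$ for all $f\in\cf(W)$.
\end{definition}

\begin{proposition}\label{prop:hw}
The map $L\mapsto\hw(L)$ is a bijection from irreducible representations of $G$ to extendable irreducible representations of $Z$, both up to isomorphism.
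\end{proposition}

\begin{proof}
Let $L$ be irreducible, with matrix $\rho$ in a basis ordered by decreasing weight, and let $W=\hw(L)$. For $u^+\in U^+(A)$, the matrix $\tau(t)u^+\tau(t)^{-1}$ is polynomial in $t$ and equals $1$ at $t=0$. The same is then true of its image under $\rho$, so $\rho(u^+)$ is block upper unitriangular with respect to the weight spaces. Likewise, $\rho(u^-)$ is block lower unitriangular. Therefore
\begin{equation}\label{eq:corner}
\text{the upper left block of $\rho(g)$ is $\rho_W(z(g))$ for all $g\in\Omega(A)$.}
\end{equation}
So $\tilde f\in\cf(L)$ for all $f\in\cf(W)$. This shows that $W$ is extendable and, by (C1), that $W$ determines $L$. If $W_0\subset W$ is a nonzero $Z$-subrepresentation, \eqref{eq:corner} shows that the $G$-representation generated by $W_0$ has $W$-component $W_0$. That representation is all of $L$, so $W_0=W$. Thus $W$ is irreducible.

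Conversely, let $W$ be irreducible and extendable, of $\tau$-weight $e$. The functions $\tilde f$ for $f\in\cf(W)$ form a sum of copies of $W$ under right translation by $Z$. Let $V\subset\cO(G)$ be the finite-dimensional $G$-representation which they generate. The identity
\[
\Phi(u^-\tau(t)g)=t^e\Phi(g)\qquad(u^-\in U^-,\ g\in G)
\]
holds for $\Phi=\tilde f$ and is preserved by right translation, so it holds for all $\Phi\in V$. If $\Phi\in V$ is nonzero of weight $p$, then $\Phi$ is nonzero on $\Omega$, hence on $ZU^+$, and
\[
t^p\Phi(zu^+)=\Phi(zu^+\tau(t))=t^e\Phi\big(z\,\tau(t)^{-1}u^+\tau(t)\big)\in t^eA[t^{-1}].
\]
So $p\le e$. Choose a composition factor $L$ of $V$ whose weight $e$ space has $W$ as a composition factor. This weight space is $\hw(L)$, which is irreducible by the first part, so $\hw(L)\cong W$.
\end{proof}

The proof shows that the bijection does not depend on the $e_i$. Using Lemma \ref{lem:product}, we write $\hw(L)$ as a tuple $(L_1,\dots,L_N)$ and call it the \emph{highest weight} of $L$.

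\section{Representations of general linear groups in $\Ver_4^+$}

\subsection{Representations of $\GL(m\1+nP)$}

A representation $V$ of $\GL(Y)$ is called \emph{polynomial} if $\cf(V)\subset\cO(\End(Y))$.

\begin{theorem}\label{thm:main}
Let $L_i$ be an irreducible representation of $\GL(X_i)$ for $1\le i\le N$. Then $(L_1,\dots,L_N)$ is the highest weight of an irreducible representation of $G$ iff $L_i\otimes L_{i+1}^*$ is polynomial for all $1\le i<N$ with $i\ne m$. This representation is unique up to isomorphism.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:hw}, we have to decide when all the functions
\[
\Phi(g)=f_1(z_1(g))\cdots f_N(z_N(g)),\qquad f_j\in\cf(L_j),
\]
lie in $\cO(G)$. Fix $1\le i<N$ with $i\ne m$, and write $Y=X_i=X_{i+1}$. By \eqref{eq:cf}, $L_i\otimes L_{i+1}^*$ is polynomial iff
\begin{equation}\label{eq:poly}
y\mapsto f(y)\,q(y^{-1})\ \text{ lies in $\cO(\End(Y))$ for all } f\in\cf(L_i),\ q\in\cf(L_{i+1}).
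\end{equation}

Suppose that every $\Phi$ lies in $\cO(G)$. For $y\in\End(Y)(A)$, let $g_y$ be the matrix which equals $\left(\begin{smallmatrix}y&1\\1&0\end{smallmatrix}\right)$ on $X_i\oplus X_{i+1}$ and the identity on the other summands. It is invertible for every $y$, so $y\mapsto\Phi(g_y)$ lies in $\cO(\End(Y))$. When $y$ is invertible, $z(g_y)=\diag(1,\dots,1,y,y^{-1},1,\dots,1)$. Choosing the other $f_j$ with $f_j(1)=1$, we get \eqref{eq:poly}.

Conversely, assume \eqref{eq:poly}, and expand $\Phi$ in an $R$-basis of $\cO(\End(X))$. The coefficients lie in $R[\mu_1^{-1},\dots,\mu_N^{-1}]$. We claim that $\mu_i$ does not divide their reduced denominators. Since $R$ is factorial and $\mu_m,\mu_N$ are invertible on $G$, this claim for all $i\ne m,N$ gives $\Phi\in\cO(G)$.

Let $s\in G(k)$ exchange $X_i$ and $X_{i+1}$, and put $\nu(g)=\mu_i(sg)$. This is a different minor, so it is an element of $R$ not divisible by $\mu_i$. Let $\Omega_i\subset G$ be the locus where $\nu$ and all $\mu_j$ with $j\ne i$ are invertible. It is enough to show that $\Phi$ extends from $\Omega\cap\Omega_i$ to $\Omega_i$.

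On $\Omega_i$ we can perform Gaussian elimination with $X_i\oplus X_{i+1}$ treated as one block. This produces the $z_j$ for $j\ne i,i+1$, together with a point
\[
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in\GL(Y\oplus Y).
\]
Here $\gamma$ is the Schur complement of the $(i-1)$st corner in the $i$th corner of $sg$, so it is invertible. Hence its Schur complement $\sigma=\beta+\alpha\gamma^{-1}\delta$ is invertible as well. On $\Omega\cap\Omega_i$ we have
\[
z_i=\alpha,\qquad z_{i+1}=\delta+\gamma\alpha^{-1}\beta=\gamma\alpha^{-1}\sigma.
\]
Thus $f_{i+1}(z_{i+1})$ is a sum of products $p(\gamma)q(\alpha^{-1})r(\sigma)$ with $p,q,r\in\cf(L_{i+1})$. By \eqref{eq:comm}, we have $f_i(\alpha)p(\gamma)=p(\gamma)f_i(\alpha)+p'(\gamma)f_i'(\alpha)$, and coefficient spaces are stable under $d$. So $f_i(z_i)f_{i+1}(z_{i+1})$ is a sum of products
\[
p(\gamma)\cdot f(\alpha)q(\alpha^{-1})\cdot r(\sigma),\qquad f\in\cf(L_i),\quad p,q,r\in\cf(L_{i+1}).
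\]
The outer factors are defined on $\Omega_i$, and the middle one is a polynomial in the entries of $\alpha$ by \eqref{eq:poly}. Hence $\Phi$ extends to $\Omega_i$.
\end{proof}

\subsection{Representations of $\GL(P)$}

Write the points of $\GL(P)$ as
\[
(a,b)=\begin{pmatrix}a&a'\\ b&a+b'\end{pmatrix},\qquad a\in A^\times,\ b\in A.
\]
The monomials $a^ib^j(a')^p(b')^q$ with $i\in\mathbb Z$, $j\ge0$ and $p,q\in\{0,1\}$ form a basis of $\cO(\GL(P))$. Those with $i\ge0$ form a basis of $\cO(\End(P))$. The central subgroup of scalars $(t,0)$ acts on an irreducible representation by some $t^r$, and $r$ is called its \emph{degree}.

The points $u(c)=(1,c)$ form a subgroup $M$, and the points $h(a)=(a,0)$ form a subgroup $H$:
\[
u(c_1)u(c_2)=u(c_1+(1+c_1')c_2),\qquad h(a_1)h(a_2)=h(a_1a_2).
\]
Every point factors uniquely as $(a,b)=u(c)h(a)$, with $c=ba^{-1}$. Put
\[
\eta=\eta(a)=a'a^{-1},\qquad \xi=1+c'=1+a^{-1}b'+a^{-2}a'b.
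\]
Both are killed by $d$, hence central, and $\eta^2=0$, $\xi^2=1$. We also have $\eta(a_1a_2)=\eta(a_1)+\eta(a_2)$, and $aya^{-1}=y+\eta y'$ by \eqref{eq:comm}.

\begin{lemma}
The function $\xi$ is a character of $\GL(P)$. The only irreducible representations of $M$ are $\1$ and $\xi|_M$.
\end{lemma}

\begin{proof}
The group law of $M$ shows that $\xi$ is multiplicative on $M$, so $\xi(ugh)=\xi(u)\xi(g)$ for $u\in M$ and $h\in H$. It remains to see that $\xi(h(a)u(c))=1+c'$. We have $h(a)u(c)=(a(1+\eta c),ac)$ and $(1+\eta c)^2=1$. So the $M$-coordinate of this point is $aya^{-1}=y+\eta y'$ with $y=c+\eta c^2$, and its derivative is $y'=c'$.

Let $F_j\subset\cO(M)$ be the span of the $c^i$ and $c^ic'$ with $i\le j$. This is an algebra filtration preserved by $d$. Since $\Delta(c)=c\otimes1+(1+c')\otimes c$, we get $\Delta(F_j)\subset\sum_iF_i\otimes F_{j-i}$. The lowest term of an exhaustive coalgebra filtration contains every simple subcoalgebra (\cite{Sw}, Proposition 11.1.1). Here $F_0$ is spanned by the characters $1$ and $1+c'$.
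\end{proof}

For $r\in\mathbb Z$, let $T_r=\Span(a^r,a^r\eta)\subset\cO(\GL(P))$. By the factorization $\GL(P)=MH$, these are exactly the homogeneous functions of degree $r$ which are invariant under left translation by $M$. So $T_r$ is a representation under right translation.

We compute its matrix $\rho_r$, setting $\kappa=r(r-1)/2\in k$. Right translation by $u(c)$ replaces $a$ by $a(1+\eta c)$, where the two factors commute. It therefore sends $a^r$ to $a^r(1+r\eta c)$ and $\eta$ to $\eta(1+c')$. Right translation by $h(x)$ replaces $a$ by $ax$, and $xa=ax(1+\eta\,\eta(x))$. It therefore sends $a^r$ to $a^rx^r(1+\kappa\eta\,\eta(x))$ and $\eta$ to $\eta+\eta(x)$. So in the basis $v_1=a^r$, $v_2=a^r\eta$,
\begin{equation}\label{eq:T}
\rho_r(u(c))=\begin{pmatrix}1&0\\ rc&1+c'\end{pmatrix},\qquad
\rho_r(h(a))=\begin{pmatrix}1&\eta\\ \kappa\eta&1\end{pmatrix}a^r.
\end{equation}
In particular, $T_1=P$, the function $\chi=a^4$ is a character, and $T_{r+4}\cong\chi T_r$. Here and below we omit the tensor sign after a character. (For $r\ge1$, these are the matrices of $\Sym^rP$ found in \cite{Hu}, so the notations agree.)

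\begin{proposition}\label{prop:GLP}
The irreducible representations of $\GL(P)$ of degree $r$, listed without repetition, are
\[
\chi^{r/4},\ \xi\chi^{r/4}\ \text{ if } r\equiv0\ (\mathrm{mod}\ 4);\qquad
T_r\cong\xi T_r\ \text{ if } r\equiv2\ (\mathrm{mod}\ 4);\qquad
T_r,\ \xi T_r\ \text{ if $r$ is odd}.
\]
For odd $r$, we have $T_r^*\cong\xi T_{-r}$.
\end{proposition}

\begin{proof}
Let $L$ be irreducible of degree $r$, with matrix $\rho$. By the lemma, $L|_M$ has a one-dimensional quotient, so there is a nonzero covector $\ell$ with $\ell\rho(u)=\xi(u)^p\ell$ for $u\in M$, where $p\in\{0,1\}$. Then $v\mapsto(g\mapsto\ell\rho(g)v)$ embeds $L$ in $\xi^pT_r$. It remains to read off subrepresentations and isomorphisms from \eqref{eq:T}.

The $M$-stable lines in $T_r$ are $kv_2$ and, when $r$ is even, $kv_1$. The line $kv_2$ is never $H$-stable, and $kv_1$ is $H$-stable iff $\kappa=0$. So $T_r$ is irreducible unless $4\mid r$, in which case its only irreducible subrepresentation is $\chi^{r/4}$.

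If $r\equiv2\pmod4$, exchanging $v_1$ and $v_2$ gives $T_r\cong\xi T_r$. If $r$ is odd, $\xi T_r$ has a nonzero $M$-fixed vector and $T_r$ does not, so they are not isomorphic. Finally, $T_r|_M$ has a trivial quotient, so $T_r^*$ has a nonzero $M$-fixed vector. For odd $r$, this identifies $T_r^*$ as $\xi T_{-r}$.
\end{proof}

\subsection{Representations of $\GL(nP)$}

We now determine which pairs satisfy the condition in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:pairs}
Let $L_1,L_2$ be irreducible representations of $\GL(P)$, and let $e=\deg L_1-\deg L_2$. Then $L_1\otimes L_2^*$ is polynomial exactly in the following cases, where $\theta$ denotes any character of $\GL(P)$:
\begin{enumerate}
\item $e\ge3$;
\item $e=2$, and either the degrees are even or $(L_1,L_2)$ is $(\xi T_{r+2},T_r)$ or $(T_{r+2},\xi T_r)$ with $r$ odd;
\item $e=1$, and $(L_1,L_2)$ is $(\theta P,\theta)$ or $(\theta,\theta P^*)$;
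\item $e=0$, and $(L_1,L_2)=(\theta,\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w=a^{-1}a'b'$. This element is central, and $a'w=b'w=w^2=0$. Multiplying the two matrices in \eqref{eq:T}, we get
\begin{equation}\label{eq:cfT}
\begin{aligned}
\cf(\xi^pT_r)&\subset a^r\Span(1,\eta,\xi,\xi\eta)&&\text{for even } r,\\
\cf(\xi^pT_r)&=\xi^pa^{r-1}\Span(a,a',b',b+\kappa w)&&\text{for odd } r.
\end{aligned}
\end{equation}
The functions $a^2\xi$, $a^2\eta$, $a^2\xi\eta=aa'+a'b'$ and $a^2\xi w=a^2w$ are polynomial. Hence every irreducible representation of degree at least $2$ is polynomial. Now put $V=L_1\otimes L_2^*$. Its coefficients are homogeneous of degree $e$, so it is not polynomial if $e<0$.

\emph{The case $e\ge3$.} We may move a character from one factor of $V$ to the other. Moving a power of $\chi$, we make the degree of the first factor $0$, $1$, $2$ or $3$. Then both degrees are nonnegative, and one of them is at least $2$. If the other is $0$ or $1$, we move $\xi$ if necessary to make that factor $\1$ or $P$. Now both factors are polynomial, and so is $V$.

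\emph{The case $e=2$.} If the degrees are even, one factor is a character, so $V$ is irreducible of degree $2$ and hence polynomial. Otherwise $L_1=\xi^pT_{r+2}$ and $L_2=\xi^qT_r$ with $r$ odd, and $V\cong\xi^{p+q+1}T_{r+2}\otimes T_{-r}$. As $r+2\equiv-r\pmod4$, the two factors have the same $\kappa$. By \eqref{eq:cf} and \eqref{eq:cfT}, $\cf(T_{r+2}\otimes T_{-r})$ is spanned by the products of two of the functions $a,a',b',b+\kappa w$. These products are polynomial, because $aw=a'b'$, $a'w=b'w=0$ and $(b+\kappa w)^2=b^2$. On the other hand,
\[
\xi b^2=b^2+a^{-1}b^2b'+a^{-2}b^3a'
\]
is not polynomial. So $V$ is polynomial iff $p+q$ is odd.

\emph{The case $e=1$.} The polynomial functions of degree $1$ form $\cf(P)$, so by (C2), $V$ is polynomial iff it is a sum of copies of $P$. If one of the degrees is $2$ modulo $4$, then $V\cong\xi V$, and this rules out such a sum because $\xi P\not\cong P$. Otherwise one of $L_1,L_2$ is a character. Then $V$ is irreducible, and the condition is $V\cong P$.

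\emph{The case $e=0$.} Here $V$ is polynomial iff the action on it is trivial, that is, iff $\Hom_{\GL(P)}(L_2,L_1)$ has dimension $\dim L_1\cdot\dim L_2$. By Schur's lemma, this means that $L_1\cong L_2$ is one-dimensional.
\end{proof}

For $\GL(\1)=\mathbb G_m$, the character $t^{\lambda_i-\lambda_{i+1}}$ is polynomial iff $\lambda_i\ge\lambda_{i+1}$. So Theorem \ref{thm:main} takes the following explicit form.

\begin{corollary}
Taking highest weights is a bijection from the irreducible representations of $\GL(m\1+nP)$ to the tuples $(\lambda_1,\dots,\lambda_m\,|\,L_1,\dots,L_n)$ such that $\lambda_1\ge\dots\ge\lambda_m$ are integers, each $L_i$ is listed in Proposition \ref{prop:GLP}, and each pair $(L_i,L_{i+1})$ is listed in Proposition \ref{prop:pairs}. In particular, these representations correspond to pairs of irreducible representations of $\GL(m)$ and $\GL(nP)$.
\end{corollary}

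\begin{remark}
For $n\le1$, this is Theorem 4.6 of \cite{Hu}. For every $n\ge2$, it omits some tuples satisfying \eqref{eq:claim}. No relabeling which preserves degrees can restore them, since for example $(\deg L_i,\deg L_{i+1})$ is never $(1,1)$, $(2,1)$ or $(2,2)$. The step that fails in \cite{Hu} is Lemma 4.20. Its proof asserts that a module induced from the reduced subgroup contains an irreducible representation with any prescribed highest weight of the given degrees. We have not examined whether this affects the results of \cite{CH}.
\end{remark}

\end{document}
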